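# The Counting Width of Partition Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify counting constraint satisfaction problems with non-negative rational weights by their counting width, also called Weisfeiler–Leman dimension. If the constraint language is balanced and has a majority polymorphism, the partition function is definable in fixed-point logic with counting. In all other cases its counting width is linear. This gives an unconditional gap between polynomial and exponential size for symmetric circuits. We also prove a dichotomy between bounded and linear counting width for complex-weighted graph homomorphisms, and for the Tutte polynomial at every complex point.

## 1 Introduction

A constraint language gives rise to three basic problems: deciding whether an instance has a solution, finding a best assignment, and counting solutions. For the first two, it is known when the problem can be expressed in fixed-point logic with counting (FPC). For decision this follows from the work of Atserias, Bulatov and Dawar [2] and Barto and Kozik [4]. For finite-valued optimisation it is due to Dawar and Wang [12]. These classifications need no complexity assumption. They also have a computational meaning, as FPC corresponds to uniform polynomial-size circuits that respect the symmetries of their input [1].

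The counting problem #CSP has a complexity dichotomy, proved by Bulatov [5] and by Dyer and Richerby [15]. Cai, Chen and Lu [9] extended it to non-negative weights: the partition function is computable in polynomial time if the language is *balanced*, and is #P-hard otherwise. This does not tell us which partition functions are definable. Some balanced languages, such as linear equations, are beyond FPC. Nor does #P-hardness give an unconditional obstruction. The classification of decision problems is not enough either: it is silent about independent sets or the Ising model, where every instance has a solution.

In this paper we give the classification for counting. The *counting width* of a function is the number of variables that counting logic needs to determine its value on instances of size $n$. We show that a balanced language with a majority polymorphism has a partition function in FPC, and so has bounded counting width. Every other language has counting width $\Omega(n)$, the largest possible order.

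The lower bound holds for complex weights as well. From it we obtain the classification of graph homomorphism functions with complex weights. With one further construction we also treat the Tutte polynomial. Its counting width is linear everywhere except on one hyperbola and at three points.

For the upper bound, we factorise the weight of a solution over a distributive lattice. The summation can then be done in a bounded number of rounds, with no order on the variables. For the lower bound, we compare the partition functions of a twisted and an untwisted Cai–Fürer–Immerman instance [10]. Their difference is multilinear in the gadgets used. We may therefore design a linear combination of gadgets for which the difference is easy to calculate, and conclude that it is non-zero for some actual gadgets of bounded size.

**Related Work.** Our lower bound is closest to that of Dawar and Wilsenach [14], who prove that the number of perfect matchings has linear counting width. Lemma 8 is their parity calculation with general weights, and Section 7 uses their gadget. Atserias, Kolaitis and Wu [3] show that the existence of a homomorphism to a non-bipartite simple graph has unbounded counting width. Homomorphism counts *from* a fixed graph are classified by Neuen [23].

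Linear combinations of gadgets are familiar from the theory of graph algebras [21], and Curticapean [11] uses differences of Cai–Fürer–Immerman graphs in #P-hardness proofs. From the complexity theory of #CSP we take Mal'tsev polymorphisms [6], the congruence lattice of the solution set [5], and the condition that rows be dependent or orthogonal [7]. The complexity counterparts of our last two theorems are in [8] and [20].

Section 2 fixes notation and Section 3 states the dichotomy. The upper bound is proved in Section 4. Section 5 turns gadgets into pairs of equivalent instances, and Section 6 constructs the gadgets. Section 7 deals with the Tutte polynomial.

## 2 Background

### 2.1 Partition Functions

Fix a set $D$ of size $d\ge2$. A *language* $\mathcal F$ is a finite set of functions $f:D^r\to\mathbb C$, of various arities. An *instance* $I$ consists of a set $V$ of variables and a family of constraints $f(v_1,\dots,v_r)$, with repetitions allowed. Its partition function is
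$$Z_{\mathcal F}(I)=\sum_{\sigma:V\to D}\ \prod_{f(v_1,\dots,v_r)\in I}f(\sigma(v_1),\dots,\sigma(v_r)).$$

We regard $I$ as a structure whose elements are its variables and constraints. Unary relations record the function of each constraint, and binary relations record its arguments. Multigraphs are likewise given by their incidence structures.

A *gadget* is an instance with a list of distinct *external* variables, in which constraints may also take constants from $D$ as arguments. Summing over the other variables gives a function of the external ones, called a *gadget function*.

Splitting the arguments of a function into two lists turns it into a matrix. A matrix has *block rank one* if any two rows whose supports meet are proportional. A set of functions is *balanced* if all its gadget functions have block rank one under all splits. The definition in [9] does not allow constants. It is equivalent to ours, because fixing further row arguments only selects a submatrix.

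A *majority* operation satisfies $m(x,x,y)=m(x,y,x)=m(y,x,x)=x$. It is a *polymorphism* of $\mathcal F$ if, applied coordinatewise, it preserves the support of every $f\in\mathcal F$. A relation $S$ is *rectangular* if, under every split, $(a,b),(a',b),(a',b')\in S$ implies $(a,b')\in S$.

### 2.2 Counting Width and Circuits

Write $I\equiv^kJ$ if $I$ and $J$ satisfy the same $k$-variable sentences of first-order logic with counting quantifiers. Equivalently, Duplicator wins the $k$-pebble bijection game [18]. In each round Spoiler lifts a pair of pebbles, Duplicator gives a bijection $\pi:I\to J$, and Spoiler places the pair on some $a$ and $\pi(a)$. Duplicator must keep the pebbled map a partial isomorphism.

The *counting width* [13, 14] of an isomorphism-invariant function is the least $k=k(n)$ such that the function agrees on $\equiv^k$-equivalent structures of size at most $n$. It is always $O(n)$. We call it *linear* if it is $\Omega(n)$.

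We use standard facts about FPC [19, 24]. Definable functions have bounded counting width. The logic can count the classes of a definable equivalence relation. It can also apply any polynomial-time function to the multiset of values of a definable family of rationals.

A threshold circuit on structures with universe $\{1,\dots,n\}$ is *symmetric* if each permutation of the universe extends to an automorphism of the circuit fixing its outputs. FPC formulas translate into symmetric circuits of polynomial size [1]. Conversely, a class decided by symmetric circuits of size $2^{o(n)}$ has counting width $o(n)$ [14]. This is stated there for graphs, but the proof does not depend on the vocabulary.

## 3 The Dichotomy

**Theorem 1.** *Let $\mathcal F$ be a language with non-negative rational values. If $\mathcal F$ is balanced and has a majority polymorphism, then $Z_{\mathcal F}$ is definable in FPC. Otherwise $Z_{\mathcal F}$ has linear counting width.*

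The two halves are Theorems 3 and 12 below. The criterion is decidable, since balance is decidable [9] and $D$ carries finitely many ternary operations.

For example, any language consisting of graphs of permutations of $D$ and unary weights meets both conditions. The language of 2-SAT has a majority polymorphism but is not balanced. Ternary linear equations over $\mathbb Z_2$ are balanced but have no majority polymorphism.

When the values are $0$ and $1$, repeated constraints are irrelevant and $Z_{\mathcal F}$ counts homomorphisms to a fixed relational structure. The theorem then also holds for instances given as ordinary relational structures. Indeed, the encodings are related by first-order interpretations, and discarding the constraint elements does not increase the size.

**Corollary 2.** *In the first case of Theorem 1, $Z_{\mathcal F}$ has symmetric threshold circuits of polynomial size. In the second it has none of size $2^{o(n)}$.*

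*Proof.* The first claim follows from [1]. In the second case there are, for infinitely many $n$, two $\equiv^{\Omega(n)}$-equivalent instances of size $n$ with different values. For each such $n$, retain an output bit on which they differ, and apply the result of [14] quoted above. ∎

## 4 An Upper Bound for Balanced Majority Languages

**Theorem 3.** *If $\mathcal F$ has non-negative rational values, is balanced and has a majority polymorphism, then $Z_{\mathcal F}$ is definable in FPC.*

Fix such a language. Write $F^{-1}$ for the function equal to $1/F$ on the support of $F$ and to $0$ elsewhere. Let $\mathcal F^+$ be the closure of $\mathcal F$, together with the indicator of equality, under gadgets and $F\mapsto F^{-1}$.

**Lemma 4.** *$\mathcal F^+$ is balanced.*

*Proof.* Adding a gadget function to a balanced set keeps it balanced. So does adding equality. To see this, contract the equality constraints in a gadget. Apart from zero rows and columns, its matrix is a direct sum of matrices of gadgets without equality. There is one summand for each assignment to the variables now shared by rows and columns.

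Finally, let $F$ belong to a balanced set of non-negative functions, and consider a gadget that also uses $F^{-1}$. Let $M_j$ be its matrix when $F^{-1}$ is replaced by $F^j$, for an integer $j\ne0$. The support of $M_j$ does not depend on $j$. Each entry has the form $\sum_\lambda c_\lambda\lambda^j$ with all $\lambda>0$, and hence so does each $2\times2$ minor. For $j\ge1$ the matrix has block rank one, so the minors on two rows with meeting supports vanish. By Vandermonde's determinant they also vanish at $j=-1$. ∎

Call a relation *definable* if it is obtained from the supports of $\mathcal F$ using equality, constants, conjunction and existential quantification. It is then the support of some $F\in\mathcal F^+$, and its indicator $FF^{-1}$ is in $\mathcal F^+$. Definable relations are therefore rectangular. They are also preserved by the majority polymorphism $m$.

Fix an instance $I$, and suppose that the set $R\subseteq D^V$ of assignments of positive weight is non-empty. Let $L$ be the set of definable equivalence relations on $R$, ordered by inclusion, with greatest element $\top$. The next lemma is the classical argument for arithmetical varieties [25].

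**Lemma 5.** *$L$ is a distributive lattice whose join is composition of relations.*

*Proof.* Clearly $L$ is closed under intersection. For $\alpha,\beta\in L$, the relation $\alpha\circ\beta$ is reflexive and rectangular, and hence symmetric and transitive. So it is the join.

Suppose $\sigma\,\alpha\,\upsilon$ and $\sigma\,\beta\,\tau\,\gamma\,\upsilon$. Then $m(\sigma,\tau,\upsilon)$ is related to $\sigma$ by $\alpha\wedge\beta$ and to $\upsilon$ by $\alpha\wedge\gamma$. Thus $\alpha\wedge(\beta\vee\gamma)\le(\alpha\wedge\beta)\vee(\alpha\wedge\gamma)$. ∎

Let $P$ be the set of meet-irreducible elements of $L\setminus\{\top\}$, and let $\eta^+$ be the unique upper cover of $\eta\in P$. Every element of $L$ is the meet of the members of $P$ above it. By distributivity, each $\eta\in P$ is *prime*: if a meet lies below $\eta$, then so does one of its terms.

Call $h:R\to\mathbb Q_{>0}$ *admissible* if its extension by zero belongs to $\mathcal F^+$. Suppose $h$ is admissible and constant on the classes of a specified $\alpha\in L$. For $\theta\ge\alpha$, let $h_\theta(\sigma)$ be the sum of $h$ over the $\theta$-class of $\sigma$, taking one term for each $\alpha$-class. That is,
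$$h_\theta(\sigma)=\sum_\tau\theta(\sigma,\tau)\,w(\tau),\qquad w(\tau)=h(\tau)\Big(\sum_\upsilon\alpha(\tau,\upsilon)\Big)^{-1}.$$
Thus $h_\theta$ is admissible, $h_\alpha=h$, and $h_\top$ is a constant.

**Lemma 6.** *With this notation,*
$$h=h_\top\prod_{\eta\in P,\ \eta\ge\alpha}\frac{h_\eta}{h_{\eta^+}}.$$

*Proof.* Let $\beta,\gamma\ge\alpha$ and consider the matrix
$$M(\sigma,\tau)=\sum_\upsilon\beta(\sigma,\upsilon)\,w(\upsilon)\,\gamma(\upsilon,\tau).$$
Within one class of $\beta\vee\gamma$, keep one row for each $\beta$-class and one column for each $\gamma$-class. All entries are positive by Lemma 5, so this submatrix has rank one by Lemma 4. An entry times the total sum therefore equals its row sum times its column sum. In other words,
$$h_{\beta\wedge\gamma}\,h_{\beta\vee\gamma}=h_\beta\,h_\gamma.$$

List the members of $P$ above $\alpha$ as $\eta_1,\dots,\eta_t$, with larger elements before smaller ones. Put $\lambda_i=\eta_1\wedge\dots\wedge\eta_i$, so that $\lambda_0=\top$ and $\lambda_t=\alpha$. Primality gives $\lambda_{i-1}\not\le\eta_i$. Also $\lambda_{i-1}\le\eta_i^+$, since all members of $P$ above $\eta_i^+$ occur earlier in the list. Hence $\lambda_{i-1}\vee\eta_i=\eta_i^+$, and
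$$h_{\lambda_i}/h_{\lambda_{i-1}}=h_{\eta_i}/h_{\eta_i^+}.$$
Multiplying over $i$ proves the lemma. ∎

*Proof of Theorem 3.* We first describe a calculation of $Z_{\mathcal F}(I)$ that makes no choices, and then express it in FPC.

The kernels of the maps $\sigma\mapsto\sigma(v)$ belong to $L$, and their meet is equality. By primality, each $\eta\in P$ lies above one of them, and so has at most $d$ classes. Let $P_j$ consist of the members of $P$ with at most $j$ classes, and let $\kappa_j$ be their meet. Then $\kappa_d$ is equality and $P_1$ is empty.

For $j=d,\dots,1$ we construct a number $c_j$ and admissible functions $g_{j,\eta}$, constant on $\eta$-classes, such that
$$Z_{\mathcal F}(I)=c_j\sum_{\sigma\in R/\kappa_j}\ \prod_{\eta\in P_j}g_{j,\eta}(\sigma).\tag{1}$$
In particular, $Z_{\mathcal F}(I)=c_1$.

For $j=d$, regard each constraint as a function on $R$. Apply Lemma 6 to it, taking $\alpha$ to be agreement on its variables. Let $c_d$ be the product of the constant factors, and let $g_{d,\eta}$ be the product of the factors indexed by $\eta$.

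Suppose (1) holds for some $j>1$, and let $\eta$ have exactly $j$ classes. Then $\kappa_{j-1}\le\eta^+$. Let $\lambda$ be the meet of $P_j\setminus\{\eta\}$. No other member of $P_j$ lies below $\eta$, so $\lambda\not\le\eta$, and hence $\lambda\circ\eta\ge\eta^+$. We can therefore move $\sigma$ to any $\eta$-class within its $\eta^+$-class, without changing its class under any other member of $P_j$.

It follows that the $\kappa_j$-classes inside a $\kappa_{j-1}$-class correspond bijectively to independent choices, for each $\eta\in P_j\setminus P_{j-1}$, of an $\eta$-class inside the given $\eta^+$-class. Put $s^\eta=(g_{j,\eta})_{\eta^+}$, formed with $\alpha=\eta$. Then
$$Z_{\mathcal F}(I)=c_j\sum_{\sigma\in R/\kappa_{j-1}}\ \prod_{\zeta\in P_{j-1}}g_{j,\zeta}(\sigma)\prod_{\eta\in P_j\setminus P_{j-1}}s^\eta(\sigma).$$
Apply Lemma 6 to each $s^\eta$, now with $\alpha=\eta^+$. This gives a constant factor and factors indexed by members of $P_{j-1}$. Absorbing them into $c_j$ and the $g_{j,\zeta}$ gives (1) for $j-1$.

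We turn to definability. If a finite structure has a majority polymorphism, then non-existence of a homomorphism to it is expressible in Datalog [16]. Apply this to the supports of $\mathcal F$ together with all singleton unary relations. It follows that FPC can test whether $R$ is empty, in which case the answer is $0$. It can also define the projection of $R$ onto any tuple of variables of bounded length.

Name a member of $P$ by a pair $(v,\theta)$, where $\theta$ is an equivalence relation on the projection $R_v\subseteq D$. The elements of $L$ above the kernel of $v$ are exactly the pull-backs of the definable equivalence relations on $R_v$. Hence a fixed finite table, indexed by $(R_v,\theta)$, says whether the pair names a member of $P$ and names its cover. Projections of bounded length determine the inclusions among named relations and kernels of constraints. They also determine the induced maps between classes.

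Store $g_{j,\eta}$ as a table of at most $d$ rationals at every name of $\eta$. Each stage takes products, over constraints or over equivalence classes of names, of numbers obtained from single tables by a bounded number of arithmetic operations. Such products are definable in FPC. There are only $d$ stages, so all numbers have polynomial length. ∎

## 5 From Gadgets to Equivalent Instances

In this section and the next, $\mathcal F$ may have complex values.

There are cubic bipartite expanders on $N=6\cdot2^t$ vertices for all $t\ge0$ [22]. They are connected, and for some fixed $\varepsilon>0$, deleting at most $\varepsilon N$ vertices leaves a *large* component, with more than $N/2$ vertices. We call these graphs $\Gamma$ *base graphs*. Give each a proper edge colouring with colours $1,2,3$.

Let $G$ be a finite abelian group. A *$G$-gadget* is a gadget whose external variables form disjoint tuples $x_{c,i}$, for $c\in\{1,2,3\}$ and $i\in G$, with lengths depending only on $c$. We require that whenever $s_1+s_2+s_3=0$, some automorphism of the gadget fixes the constants and sends every $x_{c,i}$ to $x_{c,i+s_c}$.

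Choose $G$-gadgets $K_u$ for the vertices $u$ of $\Gamma$, all with the same tuple lengths, and choose elements $b_u\in G$. Introduce tuples $x_{e,i}$ for each edge $e$ and each $i\in G$. At a vertex $u$ with edges $e_1,e_2,e_3$, in order of colour, attach $K_u$ by the identifications
$$x_{1,i}=x_{e_1,i+b_u},\qquad x_{2,i}=x_{e_2,i},\qquad x_{3,i}=x_{e_3,i}.$$
Call the result $X$ if all $b_u$ are zero. Call it $\tilde X$ if $b_u=b\ne0$ at one vertex and $b_u=0$ at all others. The following is the usual argument of [2, 10].

**Lemma 7.** *Regard constants as additional elements. If $k\le\varepsilon N/2$, Duplicator wins the $k$-pebble game on $X$ and $\tilde X$ using bijections that fix the constants.*

*Proof.* For $t\in G^{E(\Gamma)}$, call $u$ *sound* if $\sum_{e\ni u}t_e=b_u$. The map $x_{e,i}\mapsto x_{e,i+t_e}$ extends, at every sound $u$, to an isomorphism between the two copies of $K_u$. At other vertices extend it by any bijection. Make each choice depend only on the values of $t$ at $u$, and call the resulting bijection $\pi_t$.

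The *location* of a constraint or internal variable of $K_u$ is $\{u\}$. The location of a variable in $x_{e,i}$ is the pair of ends of $e$. Constants have empty location. Let $S$ be the union of the locations of the pebbled elements.

Duplicator maintains a $t$ such that $\pi_t$ agrees with the pebbles, exactly one vertex is unsound, and that vertex lies in the large component of $\Gamma-S$. Initially $t=0$. Every pebbled constraint lies at a sound vertex, so the pebbled map is a partial isomorphism.

Suppose a pebble is lifted, and update $S$. For each location $\ell$, choose a path in $\Gamma-S$ from the unsound vertex to the large component of $\Gamma-(S\cup\ell)$. Alternately subtracting and adding the error along this path moves the unsound vertex to its end. The resulting vector $t^\ell$ agrees with $t$ on all edges meeting $S$. Duplicator plays $\pi_{t^\ell}$ on the elements with location $\ell$, and adopts $t^\ell$ if Spoiler pebbles one of them. ∎

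For $G=\mathbb Z_2$ we measure the effect of the twist by the following calculation, made in [14] with weights $4$ and $2$.

**Lemma 8.** *For $o\in\mathbb Z_2^{E(\Gamma)}$ put $o(u)=\sum_{e\ni u}o_e$. If exactly one $b_u\in\mathbb Z_2$ is non-zero, then for all numbers $W_0,W_1$,*
$$\sum_o\prod_uW_{o(u)}-\sum_o\prod_uW_{o(u)+b_u}=2^{N/2+1}(W_0-W_1)^N.$$

*Proof.* As $\Gamma$ is connected, the linear map $o\mapsto(o(u))_u$ has as its image the vectors of even weight. Its fibres have size $2^{3N/2-(N-1)}$. The left side is this number times $\sum_{p\in\mathbb Z_2^N}(-1)^{|p|}\prod_uW_{p_u}$. ∎

Fix $G$ and the tuple lengths. Let $\mathcal S(\mathcal F)$ be the linear span of the functions of $G$-gadgets over $\mathcal F$. It is finite-dimensional, and so closed under limits. Placing any $\Phi\in\mathcal S(\mathcal F)$ at every vertex still defines numbers $Z(X)$ and $Z(\tilde X)$. We say that $\mathcal F$ *detects a twist* if, for some $G$, tuple lengths, $b$ and $\Phi$, these numbers differ for every base graph.

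**Lemma 9.** *If $\mathcal F$ detects a twist, then $Z_{\mathcal F}$ has linear counting width.*

*Proof.* Write $\Phi$ as a linear combination of finitely many functions of $G$-gadgets. The difference $Z(X)-Z(\tilde X)$ is linear in the function at each vertex. Hence it is non-zero for some choice of the $K_u$ from this finite set. The resulting $X$ and $\tilde X$ have size $O(N)$.

It remains to remove the constants. Replace them by $d$ new variables. For an assignment $a:D\to D$ to these variables, let $z_a$ and $\tilde z_a$ be the values of $X$ and $\tilde X$. They differ when $a$ is the identity. By Newton's identities,
$$\sum_a(z_a-\tilde z_a)^r\ne0\quad\text{for some }1\le r\le d^d.$$

Let $I_s$ consist of $s$ copies of $X$ and $r-s$ copies of $\tilde X$, sharing only the new variables. Then $Z_{\mathcal F}(I_s)=\sum_az_a^s\tilde z_a^{\,r-s}$. These values cannot all be equal, since the binomial expansion would then make the displayed sum zero. Playing the strategy of Lemma 7 separately on each copy shows that all $I_s$ are $\equiv^{\Omega(N)}$-equivalent. They have size $O(N)$. Consecutive values of $N$ differ by a factor of two, so the bound holds at all large sizes. ∎

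We may also enlarge the language. A *character* is a multiplicative map $\varphi:\mathbb C\to\mathbb C$ with $\varphi(0)=0$ and $\varphi(1)=1$. Examples, given by their values at $z\ne0$, are $\bar z$, $1/z$ and $|z|^s$ for real $s$. Taking $s=0$ gives the indicator of the support. Let $\mathcal F^*$ be the closure of $\mathcal F$ under gadgets and composition with characters.

**Lemma 10.** $\mathcal S(\mathcal F^*)=\mathcal S(\mathcal F)$.

*Proof.* It suffices to check that adding one function does not change the span. A gadget function can be replaced everywhere by copies of its gadget, and the required automorphisms extend to these copies.

Suppose instead that we add $\varphi\circ F$, where $F$ is already present, and let $K$ be a $G$-gadget using it. The product of the $\varphi\circ F$ constraints in $K$ equals $\varphi(\Pi)$, where $\Pi$ is the corresponding product of values of $F$. On the finitely many values of $\Pi$, the map $\varphi$ agrees with a polynomial $\sum_jc_jz^j$. The function of $K$ is thus the same linear combination of the functions of gadgets $K^{(j)}$, where $K^{(j)}$ has $j$ copies of $F$ in place of each such constraint. Each $K^{(j)}$ is a $G$-gadget. ∎

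## 6 A Lower Bound for the Remaining Languages

### 6.1 The Lower Bound

**Theorem 11.** *A language that does not detect a twist is balanced and has a majority polymorphism.*

Together with Lemma 9, this gives the following, which completes the proof of Theorem 1.

**Theorem 12.** *If a complex-valued language is not balanced, or has no majority polymorphism, then its partition function has linear counting width.*

### 6.2 Construction

We prove Theorem 11 in three steps. Assume throughout that $\mathcal F$ does not detect a twist. By Lemma 10 we may build $G$-gadgets over $\mathcal F^*$.

**Rows.** The first step finds an Ising model inside any matrix with two rows that are neither dependent nor orthogonal.

**Lemma 13.** *Under any split of any $F\in\mathcal F^*$, any two rows are linearly dependent or orthogonal.*

*Proof.* Put $M(x,x')=\sum_yF(x,y)\overline{F(x',y)}$ and
$$\rho(x,x')=\frac{|M(x,x')|}{\sqrt{M(x,x)M(x',x')}},$$
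with value $0$ if either row is zero. Then $\rho\in\mathcal F^*$. It is symmetric, takes values in $[0,1]$, and is unchanged on replacing a row by a non-zero multiple. It equals $1$ precisely on pairs of non-zero proportional rows.

Suppose that $0<\rho(a,a')<1$. Keeping $a$ fixed, choose $a'$ to maximise $r=\rho(a,a')$ subject to $r<1$. Let $A$ and $B$ be the sets of indices of the non-zero rows proportional to rows $a$ and $a'$, respectively. The function
$$\chi(x)=\rho(a,x)\rho(a',x)/r$$
equals $1$ on $A\cup B$. Elsewhere it is less than $1$, because $\rho(a,x)\le r$ and $\rho(a',x)<1$. Choose $\delta\in\{0,1\}$ so that $t=r^\delta|B|/|A|\ne1$.

Form a $\mathbb Z_2$-gadget with one internal tuple $w$ for each $(i,j,l)\in\mathbb Z_2^3$ of even weight. Impose on this tuple the constraints
$$\rho(x_{1,i},w)\,\rho(x_{2,j},w)\,\rho(x_{3,l},w)\,\rho(a,w)^\delta.$$
Put the weight $\chi^n$ on every internal and external tuple, and let $n\to\infty$. This confines all tuples to $A\cup B$. Finally multiply by
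$$\prod_{c=1}^3\frac{1-\rho(x_{c,0},x_{c,1})\,\rho(x_{c,1},x_{c,0})}{1-r^2}.$$
The resulting function $\Phi$ is a limit of linear combinations of functions of $\mathbb Z_2$-gadgets. So it lies in $\mathcal S(\mathcal F)$.

The function $\Phi$ vanishes unless, for each $c$, one of $x_{c,0},x_{c,1}$ lies in $A$ and the other in $B$. In that case let $o_c$ be the index of the one in $A$. An internal tuple with $h$ of its three neighbours in $B$ contributes $|A|f_h$, where $f_h=r^h+tr^{3-h}$. Hence $\Phi$ takes the value
$$W_0=|A|^4f_0f_2^3\qquad\text{or}\qquad W_1=|A|^4f_1^3f_3,$$
according as $o_1+o_2+o_3$ is even or odd. Expanding gives
$$f_0f_2^3-f_1^3f_3=r^3(1-r^2)^3\,t\,(t^2-1)\ne0.$$

Now $Z(X)-Z(\tilde X)$ is $(|A||B|)^{3N/2}$ times the difference in Lemma 8. It is non-zero, so $\mathcal F$ detects a twist, a contradiction. ∎

**Supports.** Let $\mathcal R$ be the set of supports of functions in $\mathcal F^*$. Their indicators belong to $\mathcal F^*$. Thus $\mathcal R$ is closed under conjunction, existential quantification and substitution of constants. By Lemma 13, all its members are rectangular.

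**Lemma 14.** *Some majority operation preserves every relation in $\mathcal R$.*

*Proof.* Let $T$ be the set of ternary operations $g$ with $g(x,x,x)=x$ that preserve $\mathcal R$. As there are finitely many ternary operations, finitely many relations suffice to define $T$. Introduce a variable for each non-diagonal entry of the table of $g$, and use constants for the diagonal. Preservation is a conjunction of constraints on these entries, so $T$ is itself a relation in $\mathcal R$.

Index tuples by pairs $(x,y)$ of distinct elements of $D$. Let $S\in\mathcal R$ consist of the triples of tuples
$$\big((g(y,x,x))_{x,y},\ (g(x,y,x))_{x,y},\ (g(x,x,y))_{x,y}\big),\qquad g\in T.$$
Put $p=(x)_{x,y}$ and $p'=(y)_{x,y}$. The three projection operations show that $S$ contains $(p',p,p)$, $(p,p',p)$ and $(p,p,p')$. We must show that it contains $(p,p,p)$. Suppose it does not.

Write $S_{ij}$ for the binary projections of $S$. Each contains $(p,p)$. Rectangularity gives $(p',p')\in S_{13}$, so some $\mu\in T$ satisfies the Mal'tsev identities $\mu(y,x,x)=\mu(x,x,y)=y$.

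Define
$$\begin{aligned}
U_1&=\{x:(x,p)\in S_{12},\ (x,p)\in S_{13}\},\\
U_2&=\{y:(p,y)\in S_{12},\ (y,p)\in S_{23}\},\\
U_3&=\{z:(p,z)\in S_{13},\ (p,z)\in S_{23}\},
\end{aligned}$$
and let $S'=S\cap(U_1\times U_2\times U_3)$. Each $U_c$ contains $p$. If $x\in U_1$ and $y\in U_2$, rectangularity of $S_{12}$ gives a $z$ with $(x,y,z)\in S$. Rectangularity of $S_{13}$ and $S_{23}$ then gives $z\in U_3$. The same argument applies to the other pairs of coordinates.

By rectangularity of $S'$, the sets $\{z:(x,y,z)\in S'\}$ partition $U_3$, and the corresponding equivalence relation is in $\mathcal R$. Partition $U_1$ and $U_2$ in the same way. Membership in $S'$ depends only on the three classes, and any two classes determine the third. So $S'$ induces a Latin square $\circ$. Its order is at least two, because $(p,p,p)\notin S'$.

We check that this square comes from an abelian group, by a standard argument (see [17]). The operation $\mu$ acts on classes and satisfies
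$$\mu(x,x',x'')\circ\mu(y,y',y'')=\mu(x\circ y,\ x'\circ y',\ x''\circ y'').$$
Fix classes $e_1$ in $U_1$ and $e_2$ in $U_2$. The bijections $x\mapsto x\circ e_2$ and $y\mapsto e_1\circ y$ commute with $\mu$. Use them to identify the three sets of classes, so that $\circ$ has an identity $e$. Then
$$\begin{aligned}
x\circ y&=\mu(x,e,e)\circ\mu(e,e,y)=\mu(x,e,y),\\
x\circ y&=\mu(e,e,x)\circ\mu(y,e,e)=\mu(y,e,x)=y\circ x,\\
(x\circ y)\circ z&=\mu(x,e,y)\circ\mu(e,e,z)=\mu(x,e,y\circ z)=x\circ(y\circ z).
\end{aligned}$$
We obtain a non-trivial abelian group $G$ and surjections $\lambda_c:U_c\to G$ such that $S'$ is given by $\lambda_1(x)+\lambda_2(y)+\lambda_3(z)=0$.

For $h\in G$, let $S^h$ be given by the same equation with right side $h$. This relation is in $\mathcal R$. Indeed, for constants $y_0,y_1\in U_2$ with $\lambda_2(y_0)=0$ and $\lambda_2(y_1)=-h$, it is defined by
$$\exists x',z'\ \ S'(x,y,z')\wedge S'(x',y_0,z')\wedge S'(x',y_1,z).$$

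As in [2], take the $G$-gadget with constraints $S^{i+j+l}(x_{1,i},x_{2,j},x_{3,l})$ for all $i,j,l\in G$. For an edge $e$ of colour $c$, write $\lambda_e=\lambda_c$. Any assignment with $\lambda_e(x_{e,i})=i$ for all $e,i$ satisfies $X$. A satisfying assignment of $\tilde X$ would give
$$\sum_{e\ni u}\lambda_e(x_{e,0})=-b_u\quad\text{for every }u.$$
Summing over each side of the bipartition would yield $b=0$. So $Z(X)>0=Z(\tilde X)$, and $\mathcal F$ detects a twist, a contradiction. ∎

**Phases.** It remains to exclude orthogonal rows whose supports meet.

*Proof of Theorem 11.* Lemma 14 supplies the majority polymorphism. Let $F$ be a gadget function, and let $a,a'$ index rows whose supports meet. By rectangularity, these supports are equal. Consider the following member of $\mathcal F^*$:
$$Q(x_1,x_2,x_3)=\sum_yF(x_1,y)\,F^{-1}(x_2,y)\,F^{-1}(x_3,y)\,F(a,y)^2\,\overline{F(a,y)}.$$
At each of $(a,a,a)$, $(a',a',a)$ and $(a',a,a')$ its value is $\sum_y|F(a,y)|^2>0$. By Lemma 14 it is also non-zero at $(a',a,a)$. Its value there is the inner product of the two rows. By Lemma 13 the rows are proportional, so $\mathcal F$ is balanced. ∎

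### 6.3 Graph Homomorphisms

For a symmetric matrix $A\in\mathbb C^{D\times D}$ and a multigraph $H$, let
$$Z_A(H)=\sum_{\sigma:V(H)\to D}\ \prod_{uv\in E(H)}A(\sigma(u),\sigma(v)).$$

**Theorem 15.** *The counting width of $Z_A$ is bounded if $A$ has block rank one, and is linear otherwise.*

*Proof.* The lower bound is Theorem 12 for $\{A\}$, since forgetting the order of arguments preserves $\equiv^k$.

Suppose $A$ has block rank one. On each component of its support graph that contains an edge, there are numbers $a_i$ such that one of two cases holds. Either $A(i,j)=a_ia_j$ throughout, or the component is complete bipartite and this formula holds across the bipartition.

Let $H$ be connected with at least one edge. A component of the first kind contributes $\prod_v\sum_ia_i^{\deg v}$ to $Z_A(H)$. One of the second kind contributes zero unless $H$ is bipartite. In that case it contributes two such products, with the sums restricted to the appropriate sides.

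For general $H$, the value is therefore determined by the degree sequences of the components, recorded separately for the two sides of each bipartite component. These data are definable in FPC. ∎

## 7 The Tutte Polynomial

For a multigraph $H=(V,E)$ and $B\subseteq E$, let $c(B)$ be the number of components of $(V,B)$. Let $\nu(B)=|B|-|V|+c(B)$ be its cycle rank. With the convention $0^0=1$,
$$T(H;x,y)=\sum_{B\subseteq E}(x-1)^{c(B)-c(E)}(y-1)^{\nu(B)}.$$

**Theorem 16.** *Let $x,y\in\mathbb C$. The counting width of $H\mapsto T(H;x,y)$ on multigraphs is bounded if $(x-1)(y-1)=1$ or $(x,y)\in\{(1,1),(0,-1),(-1,0)\}$. At every other point it is linear.*

We work with the weighted polynomial
$$Y_q(H;w)=\sum_{B\subseteq E}q^{\nu(B)}\prod_{e\in B}w_e.$$
If $x\ne1$, $q=(x-1)(y-1)$ and all weights equal $1/(x-1)$, then $T=(x-1)^{|V|-c(E)}Y_q$.

**Gadgets.** Build graphs $X$ and $\tilde X$ from the following $\mathbb Z_2$-gadget. It has an *inner* vertex for each $s\in\mathbb Z_2^3$ of even weight. This vertex is adjacent to $x_{c,s_c}$ for $c=1,2,3$, and to an apex $z$ shared by all gadgets. The apex plays the part of a constant in Lemma 7. This is the gadget of [14] with all balance vertices identified.

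At each vertex $u$ of $\Gamma$ there are four classes of four edges. Give weight $w_{u,0}$ to the edges to $z$, and weight $w_{u,c}$ to the edges to $x_{c,0}$ or $x_{c,1}$.

**Lemma 17.** *If $q\ne1$, then $Y_q(X;w)-Y_q(\tilde X;w)$ is a non-zero polynomial of degree at most $4$ in each variable.*

*Proof.* Substitute $w_{u,0}=s_u-1$, and take the coefficient of $\prod_us_uw_{u,1}w_{u,2}w_{u,3}$. It is a sum over the choices of one edge from each class. For a given choice, we add to the chosen edges an arbitrary set $B'$ of unchosen apex edges, and sum $(-1)^{|B'|}q^{\nu}$.

This inner sum vanishes if some unchosen apex edge is a bridge in the graph formed by the chosen edges and all apex edges. For a non-zero contribution, every inner vertex must therefore meet a chosen edge, and so meets exactly one. For the same reason, the two chosen edges that reach $\{x_{e,0},x_{e,1}\}$ must end at the same vertex $x_{e,o_e}$.

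The graph then consists of pendant edges at $z$ and one four-cycle through $z$ for each $e\in E(\Gamma)$, besides isolated vertices. Each cycle contributes $1-2+q=q-1$.

Given $o\in\mathbb Z_2^{E(\Gamma)}$, the choices at $u$ are the triples of distinct even vectors in which the $c$th vector has a prescribed $c$th coordinate. There are four if the prescribed coordinates have even sum, and two otherwise. By symmetry it suffices to check this for $000$ and $111$. Lemma 8 shows that the coefficient of the difference is
$$(q-1)^{3N/2}\,2^{N/2+1}\,2^N\ne0.\qquad∎$$

*Proof of Theorem 16.* Put $q=(x-1)(y-1)$. For an integer $q\ge2$, let $A$ be the $q\times q$ matrix with $y$ on the diagonal and $1$ elsewhere. Expanding the product over edges gives
$$Z_A(H)=(x-1)^{c(E)}(y-1)^{|V|}\,T(H;x,y).\tag{2}$$
Both $|V|$ and $c(E)$ are definable in FPC.

**Bounded width.** If $q=1$, then $Y_q=\prod_e(1+w_e)$, so $T$ depends only on $|V|$, $|E|$ and $c(E)$. At $(0,-1)$ and $(-1,0)$ the matrix in (2) has block rank one, and Theorem 15 applies. At $(1,1)$, $T$ is the product over components of the number of spanning trees. By Kirchhoff's theorem this is determined by the characteristic polynomials of their Laplacians, which are definable in FPC [19].

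**Points with $x\ne1$ and $q\ne1$.** We use series and parallel composition, as in [20]. Call $w$ *realisable* if some connected two-terminal graph, with all weights $1/(x-1)$, acts in $Y_q$ as a single edge of weight $w$, up to a non-zero constant factor. If $w$ is realisable, then $j$ copies in parallel and in series realise, respectively,
$$\frac{(1+qw)^j-1}{q}\qquad\text{and}\qquad\frac{w^j}{(1+w)^j-w^j}.$$
The first expression is read as $jw$ when $q=0$. The second requires a non-zero denominator.

Suppose infinitely many weights are realisable, and fix five of them. By Lemma 17, some assignment of these weights to the classes separates $X$ from $\tilde X$. Substitute the corresponding graphs, oriented consistently within each class. We obtain two connected multigraphs of the same order and of size $O(N)$, with different values of $T$. They are built from $\mathbb Z_2$-gadgets, so Lemma 7 gives the linear bound.

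Suppose only finitely many weights are realisable. Then $q\ne0$. Associate to each realisable $w\ne0$ the point $(x',y')=(1+1/w,\,1+qw)$ on the hyperbola $(x'-1)(y'-1)=q$. The compositions let us replace either coordinate by any of its powers other than $1$. So every coordinate is zero or a root of unity.

We have $x'=(y'-(1-q))/(y'-1)$. Thus either $y'=1-q$, or $y'$ lies on the perpendicular bisector of $1$ and $1-q$. At most three roots of unity can therefore occur as $y'$, and each has order at most $4$. The same holds for $x'$. Let $\omega=e^{2\pi i/3}$.

- If $y$ has order $4$, then $i,-1,-i$ all occur, and one of them is $1-q$. The bisector then passes through $0$, so the other two are antipodal. Hence $q=2$.
- If $y$ has order $3$, then $\omega$ and $\omega^2$ both occur. If $1-q$ were one of them, say $\zeta$, then $y'=\zeta^2$ would give $x'=-\zeta^2$, of order $6$. So both lie on the bisector, and $q=3$.

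The same conclusions hold with $x$ in place of $y$. In all other cases $x,y\in\{0,-1\}$. Apart from points already treated, this leaves
$$(i,-i),\quad(-i,i),\quad(\omega,\omega^2),\quad(\omega^2,\omega),\quad(-1,-1).$$
At each of these, $q\in\{2,3,4\}$, and $A$ has no zero entry and has rank at least two. Theorem 15 and (2) give linear counting width.

**Points with $x=1$ and $y\ne1$.** Put $v=y-1$. For connected $H$ we have $T=v^{1-|V|}C(H;v)$, where
$$C(H;w)=\sum_{B:\,c(B)=1}\ \prod_{e\in B}w_e.$$

Add to $X$ and $\tilde X$ a second apex adjacent to every old vertex. Divide the new edges into classes: one for the inner vertices of each gadget, one for each pair $\{x_{e,0},x_{e,1}\}$, and one for $z$. If all new edges have weight $-1$, joining a component of size $s$ to the new apex contributes $(1-1)^s-1=-1$. So $C$ specialises to
$$\sum_B(-1)^{c(B)}\prod_{e\in B}w_e=(-1)^{|V(X)|}\,Y_{-1}(X;-w),$$
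and likewise for $\tilde X$. By Lemma 17, the difference between the two values of $C$ is a non-zero polynomial in the class weights. It has degree at most $4$ in each.

In $C$, a path of $j$ edges of weight $v$ acts as one edge of weight $v/j$, with the non-zero factor $jv^{j-1}$. We may therefore substitute paths of lengths $1,\dots,5$ and conclude by Lemma 7 as before. ∎

## 8 Concluding Discussion

We have determined which counting constraint satisfaction problems with non-negative rational weights are definable in FPC, and shown that all the others have linear counting width. For complex-weighted graph homomorphisms and for the Tutte polynomial there is again nothing between bounded and linear width. In each setting the boundary differs from that of polynomial time. For instance, the five exceptional points in the proof of Theorem 16 all admit polynomial-time evaluation [20].

We have not classified general languages with negative or complex weights. Theorem 12 shows that our two conditions remain necessary for bounded width. The proof of Theorem 3, however, divides by sums that could then vanish, and we do not claim that the conditions are sufficient. Our lower bounds for weighted problems also allow repeated constraints and parallel edges, and we leave their restriction to simple graphs open.

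Finally, the constructions rely on using a variable in many constraints. Is there still a gap between bounded and linear counting width for Holant problems, where each variable occurs exactly twice?

## References

1. M. Anderson and A. Dawar. On symmetric circuits and fixed-point logics. *Theory Comput. Syst.* 60, 2017.
2. A. Atserias, A. Bulatov and A. Dawar. Affine systems of equations and counting infinitary logic. *Theoret. Comput. Sci.* 410, 2009.
3. A. Atserias, P. Kolaitis and W.-L. Wu. On the expressive power of homomorphism counts. *LICS*, 2021.
4. L. Barto and M. Kozik. Constraint satisfaction problems solvable by local consistency methods. *J. ACM* 61, 2014.
5. A. Bulatov. The complexity of the counting constraint satisfaction problem. *J. ACM* 60, 2013.
6. A. Bulatov and V. Dalmau. Towards a dichotomy theorem for the counting constraint satisfaction problem. *Inform. Comput.* 205, 2007.
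7. J.-Y. Cai and X. Chen. Complexity of counting CSP with complex weights. *J. ACM* 64, 2017.
8. J.-Y. Cai, X. Chen and P. Lu. Graph homomorphisms with complex values: a dichotomy theorem. *SIAM J. Comput.* 42, 2013.
9. J.-Y. Cai, X. Chen and P. Lu. Nonnegative weighted #CSP: an effective complexity dichotomy. *SIAM J. Comput.* 45, 2016.
10. J.-Y. Cai, M. Fürer and N. Immerman. An optimal lower bound on the number of variables for graph identification. *Combinatorica* 12, 1992.
11. R. Curticapean. Count on CFI graphs for #P-hardness. *SODA*, 2024.
12. A. Dawar and P. Wang. A definability dichotomy for finite valued CSPs. *CSL*, 2015.
13. A. Dawar and P. Wang. Definability of semidefinite programming and Lasserre lower bounds for CSPs. *LICS*, 2017.
14. A. Dawar and G. Wilsenach. Symmetric arithmetic circuits. Full version, arXiv:2002.06451.
15. M. Dyer and D. Richerby. An effective dichotomy for the counting constraint satisfaction problem. *SIAM J. Comput.* 42, 2013.
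16. T. Feder and M. Vardi. The computational structure of monotone monadic SNP and constraint satisfaction. *SIAM J. Comput.* 28, 1998.
17. H. P. Gumm. Algebras in permutable varieties: geometrical properties of affine algebras. *Algebra Universalis* 9, 1979.
18. L. Hella. Logical hierarchies in PTIME. *Inform. Comput.* 129, 1996.
19. B. Holm. *Descriptive Complexity of Linear Algebra*. PhD thesis, University of Cambridge, 2010.
20. F. Jaeger, D. Vertigan and D. Welsh. On the computational complexity of the Jones and Tutte polynomials. *Math. Proc. Cambridge Philos. Soc.* 108, 1990.
21. L. Lovász. *Large Networks and Graph Limits*. AMS, 2012.
22. A. Marcus, D. Spielman and N. Srivastava. Interlacing families I: bipartite Ramanujan graphs of all degrees. *Ann. of Math.* 182, 2015.
23. D. Neuen. Homomorphism-distinguishing closedness for graphs of bounded tree-width. *STACS*, 2024.
24. M. Otto. *Bounded Variable Logics and Counting*. Springer, 1997.
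25. A. Pixley. Distributivity and permutability of congruence relations in equational classes of algebras. *Proc. Amer. Math. Soc.* 14, 1963.
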